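\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\reg}{reg}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On the symbolic powers of connected ideals of chordal graphs}
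\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$t$-connected ideal, $3$-path ideal, chordal graph, symbolic power, regularity}
\subjclass[2020]{05E40, 13F55, 13D02}

\begin{abstract}
Let $J_t(G)$ be the ideal generated by the connected $t$-subsets of a graph $G$, so that $J_2(G)$ is the edge ideal and $J_3(G)$ is the $3$-path ideal. For every chordal graph $G$ with $J_t(G)\neq0$, and all $t\ge2$ and $q\ge1$, we prove that
\[
\reg\big(R/J_t(G)^{(q)}\big)=t(q-1)+(t-1)\nu_t(G),
\]
where $\nu_t(G)$ is the $t$-induced matching number. This contains the formulas of Das, Roy and Saha ($q=1$) and of Seyed Fakhari ($t=2$). As a consequence, the largest degree of a minimal generator of $J_t(G)^{(q)}$ is $tq$. For each $t\ge3$, we show that the formula fails by an unbounded amount for ordinary powers, and for symbolic powers when $G$ is unicyclic. In particular, a $t$-connected ideal can have a linear resolution while none of its large powers has one, which answers a question of Ghosh and Selvaraja.
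\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph on $V=\{1,\dots,n\}$ and let $R=\K[x_1,\dots,x_n]$, where $\K$ is a field. A basic problem about the edge ideal $I(G)$ is to read the Castelnuovo--Mumford regularity of $I(G)$ and of its powers from the graph. For chordal graphs the answer is known. H\`a and Van Tuyl \cite{HVT} showed that $\reg(R/I(G))$ is the induced matching number $\nu(G)$, and Seyed Fakhari \cite{SF} showed that $\reg(R/I(G)^{(q)})=2(q-1)+\nu(G)$ for every symbolic power. By Minh's conjecture, recently proved by Chen and Hu \cite{CH}, ordinary and symbolic powers of an edge ideal have the same regularity.

Das, Roy and Saha \cite{DRS1} asked how much of the theory of chordal graphs survives in higher degree. They proved that the $3$-path ideal of a chordal graph satisfies $\reg(R/I_3(G))=2\nu_3(G)$, and that the analogous statement for $t$-path ideals fails for $t\ge4$. They proposed that the better generalization of the edge ideal is the \emph{$t$-connected ideal} $J_t(G)$, generated by the products of the vertices of the connected induced subgraphs of order $t$. Here $J_2(G)=I(G)$ and $J_3(G)=I_3(G)$. In \cite{DRS2} they confirmed their conjectures on these ideals; in particular, $\reg(R/J_t(G))=(t-1)\nu_t(G)$ for chordal $G$. The case $\nu_t(G)=1$ is due to Ananthnarayan, Javadekar and Maithani \cite{AJM}.

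Much less is known about powers when $t\ge3$. Ghosh and Selvaraja \cite{GS} found several families in which all powers of $J_t(G)$ have linear resolutions, and asked whether this always happens when $J_t(G)$ has one. We know of no formula for the regularity of the ordinary or the symbolic powers that covers even the $3$-path ideals of all trees. Our main result determines the regularity of all symbolic powers, for all $t$ and all chordal graphs.

\begin{customthm}{\ref{main}}
Let $G$ be a chordal graph and let $t\ge2$ with $J_t(G)\ne0$. Then, over every field and for every $q\ge1$,
\[
\reg\big(R/J_t(G)^{(q)}\big)=t(q-1)+(t-1)\nu_t(G).
\]
\end{customthm}

The proof does not use the cases $q=1$ or $t=2$. It follows that the largest degree of a minimal generator of $J_t(G)^{(q)}$ is $tq$, and this gives an inequality of Erd\H os--Gallai type for chordal graphs (Corollary \ref{degrees}).

For $t=2$ one can lower the exponent by taking a colon with a simplicial clique, because such a clique meets all minimal vertex covers in the same number of vertices. This tool is not available for $t\ge3$. We instead take colons and sums with one variable at a time, as in \cite{DHS}, so that the task becomes to bound the number of colons. To each colon we attach a tensor in $\CC^t\otimes E$, where $E$ is an auxiliary space of dimension at most $q-1+\nu_t(G)$ in the cases that matter. We choose the variables so that these tensors stay linearly independent. Two classical ideas enter here. The vectors in $E$ are built as in the generic representation of gammoids \cite{IP,Li}, and the use of tensors with vectors in general position comes from the algebraic proofs of Bollob\'as-type inequalities \cite{Al,Lo}.

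Neither the word ``symbolic'' nor the word ``chordal'' can be removed from Theorem \ref{main}.

\begin{customthm}{\ref{ordinary}}
For all $t\ge3$ and $m\ge1$ there is a chordal graph $G$ such that $J_t(G)$ has a linear resolution and
\[
\reg\big(R/J_t(G)^q\big)-\reg\big(R/J_t(G)^{(q)}\big)\ge m(t-2)-1\qquad\text{for all }q\ge3m.
\]
\end{customthm}

This answers the question of Ghosh and Selvaraja in the negative for every $t\ge3$. It also shows that three theorems on edge ideals already fail for $3$-path ideals of chordal graphs: the theorem of Herzog, Hibi and Zheng on linear powers \cite{HHZ}, the Nevo--Peeva conjecture as proved in \cite{Ha}, and Minh's conjecture.

\begin{customthm}{\ref{unicyclic}}
For every $t\ge3$ there is a unicyclic graph $G$ such that $\reg(R/J_t(G)^{(q)})-tq$ is not bounded above as a function of $q$.
\end{customthm}

The paper is organized as follows. Section \ref{s2} fixes notation and proves the lower bound. Section \ref{s3} develops the linear algebra, and Section \ref{s4} proves Theorem \ref{main}. Section \ref{s5} contains the two counterexamples and some questions.

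\section{Preliminaries}\label{s2}

Throughout, $t\ge2$ is fixed and $[v]=\{1,\dots,v\}$.

\subsection{Graph theory and combinatorics}
A set $A\subseteq V$ is \emph{connected} if it is non-empty and the induced subgraph $G[A]$ is connected. The \emph{components} of a set $S\subseteq V$ are the vertex sets of the components of $G[S]$. We write $N[A]$ for the set consisting of $A$ and all its neighbors.

The \emph{$t$-induced matching number} $\nu_t(G)$ is the largest number of pairwise disjoint connected $t$-sets with no edge between any two of them. We abbreviate $\nu_t(G[S])$ to $\nu_t(S)$. This number is monotone in $S$ and additive over the components of $S$.

A graph is \emph{chordal} if it has no induced cycle of length at least four. Equivalently \cite{Di}, its vertices can be numbered so that for every $v$ the set
\[
U(v)=\{u>v: u\text{ is adjacent to }v\}
\]
is a clique. Such a numbering is a \emph{perfect elimination ordering}.

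\subsection{The $t$-connected ideal and its symbolic powers}
For $W\in\N^V$ and $S\subseteq V$, put $W(S)=\sum_{v\in S}W(v)$, $|W|=W(V)$ and $\x^W=\prod_vx_v^{W(v)}$. We write $\one_S$ for the indicator vector of $S$, and set $\e_v=\one_{\{v\}}$ and $\x_S=\x^{\one_S}$. Then
\[
J_t(G)=\langle \x_T: T\text{ is connected},\ |T|=t\rangle .
\]
A \emph{cover} of $S$ is a set $C\subseteq S$ such that every component of $S\setminus C$ has fewer than $t$ vertices. We call $W(C)$ the \emph{weight} of $C$, and write $\tau_W(S)$ for the least weight of a cover of $S$. This number is also monotone in $S$ and additive over components. The minimal primes of $J_t(G)$ are generated by the minimal covers of $V$, and $J_t(G)^{(q)}$ is the intersection of their $q$-th powers. Therefore
\begin{equation}\label{member}
\x^W\in J_t(G)^{(q)}\iff \tau_W(V)\ge q .
\end{equation}

\begin{lemma}\label{gens}
The monomial $\x^W$ is a minimal generator of $J_t(G)^{(q)}$ if and only if $\tau_W(V)=q$ and every $v$ with $W(v)>0$ lies in a cover of $V$ of weight $q$. In that case $\x^{mW}$ is a minimal generator of $J_t(G)^{(mq)}$ for all $m\ge1$.
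\end{lemma}
\begin{proof}
Lowering $W(v)$ by one lowers $\tau_W(V)$ by one if $v$ lies in a cover of least weight, and leaves it unchanged otherwise. Now use \eqref{member}. The condition is preserved when $(W,q)$ is replaced by $(mW,mq)$.
\end{proof}

\subsection{Bounds on regularity}
For a finitely generated graded $R$-module $M$, we have $\reg M=\max\{j-i:\beta_{i,j}(M)\neq0\}$, with $\reg0=-\infty$. For a homogeneous ideal $I$ and a variable $x$, the exact sequence $0\to (R/(I:x))(-1)\to R/I\to R/\langle I,x\rangle\to0$ gives
\begin{equation}\label{ses}
\reg(R/I)\le\max\{\reg(R/(I:x))+1,\ \reg(R/\langle I,x\rangle)\}.
\end{equation}
We also use the following standard fact, which is seen by computing Tor with the Koszul complex.

\begin{lemma}\label{restrict}
If two monomial ideals contain the same divisors of $\x^W$, then they have the same Betti numbers in multidegree $W$.
\end{lemma}

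\begin{lemma}\label{lower}
For every graph $G$ with $J_t(G)\ne0$, we have $\reg(R/J_t(G)^{(q)})\ge t(q-1)+(t-1)\nu_t(G)$.
\end{lemma}
\begin{proof}
Let $S$ be the union of the sets in a largest $t$-induced matching. If $W$ is supported on $S$, then $\tau_W(V)=\tau_W(S)$. By \eqref{member} and Lemma \ref{restrict}, the regularity of $J_t(G)^{(q)}$ is at least that of $J_t(G[S])^{(q)}$. The ideal $J_t(G[S])$ is generated by a regular sequence of $\nu=\nu_t(G)$ forms of degree $t$. Its symbolic and ordinary powers therefore agree, and its $q$-th power has regularity $tq+(t-1)(\nu-1)$ by \cite[Lemma 4.4]{BHT}.
\end{proof}

\section{Weighted chordal graphs and their realizations}\label{s3}

In this section and the next, $G$ is chordal and $1,\dots,n$ is a perfect elimination ordering.

\subsection{Covers along the ordering}
Let $D(v)$ be the component of $[v]$ containing $v$. A set $S$ is \emph{closed} if $D(u)\subseteq S$ for all $u\in S$. The sets $[v]$, $D(v)$ and $D(v)\setminus\{v\}$ are closed, and so are unions and intersections of closed sets. A component of a closed set with largest vertex $u$ is equal to $D(u)$.

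For a connected set $A$ with largest vertex $v$, put
\[
\wh A=N[A]\cap D(v),\qquad \partial A=\wh A\setminus A .
\]
We call $A$ a \emph{small set at $v$} if moreover $|A|<t$.

\begin{lemma}\label{order}
Let $A$ be a connected set with largest vertex $v$.
\begin{enumerate}
\item Every vertex of $\wh A\setminus\{v\}$ has a larger neighbor in $A$. Consequently, $\partial A=\{y\notin A:U(y)\cap A\ne\emptyset\}$.
\item The set $D(v)\setminus\wh A$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y\in\wh A\setminus\{v\}$, and take a shortest path from $y$ to $v$ in $A\cup\{y\}$. If its first step goes down, then some inner vertex is smaller than both of its neighbors on the path. These two neighbors are then adjacent, which contradicts minimality. For the last assertion, note that a vertex with a larger neighbor in $A$ lies in $D(v)$.

(2) Let $u\in D(v)\setminus\wh A$. Suppose that $w\notin D(u)$ has a neighbor in $D(u)$. Then $w>u$, and (1) applied to $D(u)\cup\{w\}$ shows that $w$ is adjacent to $u$. Hence $w\notin A$. As $A$ is connected and contains $v\notin D(u)$, it neither meets $D(u)$ nor has a neighbor in $D(u)$. Thus $D(u)\subseteq D(v)\setminus\wh A$.
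\end{proof}

Let $W,s\in\N^V$ and $\Phi\subseteq V$. We say that a vertex $u$ is \emph{settled} if $\tau_W(D(u))=s(D(u))$ and this minimum is attained by a cover contained in $\Phi$.

\begin{lemma}\label{recursion}
Suppose that all vertices of $D(v)\setminus\{v\}$ are settled. Then
\begin{equation}\label{rec}
\tau_W(D(v))-s(D(v))=\min\Big\{W(v)-s(v),\ \min_{A\text{ small at }v}\big(W(\partial A)-s(\wh A)\big)\Big\}.
\end{equation}
If in addition $\tau_W(D(v))\ge s(D(v))$, then $v$ is settled in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v\in\Phi$ and $W(v)=s(v)$;
\item some small set $A$ at $v$ satisfies $\partial A\subseteq\Phi$ and $W(\partial A)\le s(\wh A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\subseteq D(v)\setminus\{v\}$ be closed. Summing over its components, we see that $\tau_W(S)=s(S)$ and that this is attained by a cover $C_S\subseteq\Phi$. For $S=D(v)\setminus\{v\}$, the set $\{v\}\cup C_S$ covers $D(v)$. For $A$ small at $v$ and $S=D(v)\setminus\wh A$, the set $\partial A\cup C_S$ covers $D(v)$. These covers prove the inequality $\le$ in \eqref{rec}, as well as (a) and (b).

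Conversely, let $C$ be a cover of $D(v)$. If $v\in C$, then $W(C)\ge W(v)+s(D(v)\setminus\{v\})$. Otherwise the component $A$ of $v$ in $D(v)\setminus C$ is small and $\partial A\subseteq C$, so $W(C)\ge W(\partial A)+s(D(v)\setminus\wh A)$.
\end{proof}

\subsection{Realizations}
The linear algebra below takes place over $\CC$ and is unrelated to the field $\K$. Fix vectors $p_1,\dots,p_n\in\CC^t$ such that any $t$ or fewer of them are linearly independent.

\begin{definition}
Let $W,\sigma\in\N^V$. Let $E=\bigoplus_vE_v$, where $E_v$ has a fixed basis of $\sigma(v)$ vectors, called the \emph{sources at $v$}. A \emph{realization} of $(W,\sigma)$ is a family of vectors $b_{v,i}\in E$, for $v\in V$ and $1\le i\le W(v)$, such that
\[
B_v\subseteq F_v,\qquad\text{where}\quad B_v=\mathrm{span}\{b_{v,i}\}_i\quad\text{and}\quad F_v=E_v+\sum_{u\in U(v)}B_u .
\]
The realization is \emph{free} if the $|W|$ tensors $p_v\otimes b_{v,i}$ are linearly independent in $\CC^t\otimes E$. The pair $(W,\sigma)$ is \emph{free} if it has a free realization.
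\end{definition}

A free pair satisfies $|W|\le t|\sigma|$. Given a realization and a linear functional $\psi$ on $E$, put
\[
X_\psi=\{v:\psi(B_v)\ne0\},\qquad Y_\psi=\{v\notin X_\psi:\psi(F_v)\ne0\}.
\]
Functionals for which $X_\psi$ is small allow us to enlarge a free pair.

\begin{lemma}\label{moves}
Fix a free realization of $(W,\sigma)$.
\begin{enumerate}
\item For every $v$, the pair $(W+\e_v,\sigma+\e_v)$ is free.
\item If $|X_\psi|<t$ and $z\in Y_\psi$, then $(W+\e_z,\sigma)$ is free.
\item If $|X_\psi|<t$, $\psi(E_a)\ne0$ and $z\in U(a)\setminus X_\psi$, then $(W+\e_z,\sigma-\e_a+\e_z)$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the new source as the new vector at $v$.

For (2), take as the new vector at $z$ any $b\in F_z$ with $\psi(b)\ne0$. For (3), choose a source $b$ at $a$ with $\psi(b)\ne0$, declare it to be a source at $z$ instead, and take it as the new vector at $z$. No space $F_v$ becomes smaller; in (3) this holds for $F_a$ because $b$ now lies in $B_z$. So in both cases we obtain a realization.

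Choose a functional $\varphi$ on $\CC^t$ that vanishes on $p_y$ for all $y\in X_\psi$, but not on $p_z$. Then $\varphi\otimes\psi$ vanishes on all the old tensors and not on $p_z\otimes b$.
\end{proof}

We call a realization \emph{generic} if, for every $\psi\ne0$, the number $W(Y_\psi)$ is less than the number of sources on which $\psi$ is non-zero.

\begin{lemma}\label{generic}
Every free pair has a generic free realization.
\end{lemma}
\begin{proof}
Write $b_{v,i}$ as a linear combination of the sources at $v$ and the vectors $b_{u,j}$ with $u\in U(v)$. Regard all the coefficients as the coordinates of an affine space $P$. By descending recursion on $v$, each point of $P$ gives a realization, and every realization arises in this way. The free ones form a non-empty Zariski open subset of $P$.

Fix $\psi\ne0$ and $Y\subseteq V$, and let $P(\psi,Y)$ be the constructible subset of $P$ on which $Y_\psi=Y$. Choose the coordinates in descending order of the vertices. When we reach $y\in Y$, the space $F_y$ is already determined and must satisfy $\psi(F_y)\ne0$. Each of the $W(y)$ conditions $\psi(b_{y,i})=0$ is then a non-trivial linear equation in the coefficients of $b_{y,i}$. Hence $\dim P(\psi,Y)\le\dim P-W(Y)$.

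Up to scalars, the functionals that are non-zero on exactly a given set of $k$ sources form a variety of dimension $k-1$. If $W(Y)\ge k$, the union of their sets $P(\psi,Y)$ therefore has dimension less than $\dim P$. There are finitely many choices of $Y$ and of the set of sources, so some free realization avoids all of these unions.
\end{proof}

The next lemma produces the functionals that we need. Chordality enters through the fact that a vertex cannot have larger neighbors in two different components of a set.

\begin{lemma}\label{key}
Fix a generic realization of $(W,\sigma)$, and let $\rho\in\N^V$ with $\rho\le\sigma$. Let $v$ be a vertex such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho(u)\le W(u)$ for all $u\in D(v)$;
\item $\rho(\wh A)\le W(\partial A)$ for every small set $A$ at a vertex of $D(v)\setminus\{v\}$;
\item $\rho(\wh{A_0})>W(\partial A_0)$ for some small set $A_0$ at $v$.
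\end{enumerate}
Then there are a functional $\psi$ and a small set $A$ at $v$ such that
\[
|X_\psi|<t,\qquad X_\psi\cup Y_\psi\subseteq D(v),\qquad \psi(E_v)\ne0,\qquad \partial A\subseteq Y_\psi,\qquad \rho(\wh A)>W(\partial A).
\]
\end{lemma}
\begin{proof}
Select $\rho(u)$ sources at each $u\in\wh{A_0}$. The functionals that vanish on all other sources form a space of dimension $\rho(\wh{A_0})$. By (iii), this space contains some $\psi\ne0$ with $\psi(B_z)=0$ for all $z\in\partial A_0$.

We show by descending induction that $\psi(F_u)=0$ for $u\notin\wh{A_0}$. For such a vertex, $\psi(E_u)=0$, and $U(u)\cap A_0=\emptyset$ by Lemma \ref{order}(1). Each $w\in U(u)$ thus lies in $\partial A_0$ or outside $\wh{A_0}$, and in both cases $\psi(B_w)=0$. This proves the assertion. It follows that $X_\psi\subseteq A_0$ and $X_\psi\cup Y_\psi\subseteq\wh{A_0}\subseteq D(v)$.

Let $A_1,\dots,A_k$ be the components of $X_\psi$. A vertex $y\in\partial A_j$ lies outside $X_\psi$ and has a larger neighbor in $A_j$, so $y\in Y_\psi$. The sets $\partial A_j$ are pairwise disjoint, because $U(y)$ is a clique. Put $Y'=Y_\psi\setminus\bigcup_{j\ge1}\partial A_j$. Every source on which $\psi$ is non-zero is a selected source at a vertex of $X_\psi\cup Y_\psi$. Genericity therefore gives
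\[
\sum_{j=1}^kW(\partial A_j)+W(Y')=W(Y_\psi)<\rho(X_\psi\cup Y_\psi)=\sum_{j=1}^k\rho(\wh{A_j})+\rho(Y').
\]
By (i), we have $\rho(Y')\le W(Y')$. Hence $\rho(\wh A)>W(\partial A)$ for some $A\in\{A_1,\dots,A_k\}$, and by (ii) the largest vertex of $A$ is $v$. Finally, $v\in X_\psi$ while $U(v)\cap X_\psi=\emptyset$, so $\psi(E_v)\ne0$.
\end{proof}

\section{Symbolic powers of connected ideals of chordal graphs}\label{s4}

We organize the repeated use of \eqref{ses} as follows. A \emph{position} is a pair $(W,\Phi)$ with $W\in\N^V$ and $\Phi\subseteq V$. The vertices of $\Phi$ are called \emph{frozen}. A \emph{test} of a vertex $z\notin\Phi$ has two possible outcomes. Either $z$ is \emph{raised}, and the position becomes $(W+\e_z,\Phi)$, or $z$ is frozen, and the position becomes $(W,\Phi\cup\{z\})$. We choose the vertex to be tested, but not the outcome.

\begin{proposition}\label{strategy}
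There is a procedure for choosing tests, starting from $(0,\emptyset)$, with the following properties for all outcomes.
\begin{enumerate}
\item For each $q$, after a bounded number of tests either $\tau_W(V)\ge q$ or the procedure has stopped.
\item If the procedure stops, then $V$ has a cover $C\subseteq\Phi$ of weight $\tau_W(V)$, and
\[
|W|\le t\,\tau_W(V)+(t-1)\nu_t(G).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Besides the position, we keep a vector $s\in\N^V$ and sets $Q\subseteq Q^*\subseteq V$, which are initially $0$ and $\emptyset$. Informally, $s$ counts the sources that have each increased $\tau_W(V)$ by one, and each vertex of $Q$ holds a spare source that has not yet done so. The vertices of $Q^*$ are called \emph{marked}; they are the vertices that have belonged to $Q$ at some time. A vertex $u$ is \emph{blocked} if $u\in\Phi$ and $W(u)=s(u)$. A small set $A$ is \emph{short} if $W(\partial A)\le s(\wh A)$.

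The procedure has stages $v=1,\dots,n$, and stops after stage $n$. Stage $v$ begins with Step 1.

\medskip
\noindent\textbf{Step 1.}
\begin{enumerate}[label=(\alph*)]
\item If some $a\in Q$ is adjacent to $v$, test $v$. If $v$ is frozen, end the stage. If $v$ is raised, delete $a$ from $Q$ and go to Step 2.
\item If there is no such $a$, and $|Q\cap D(v)|<\nu_t(D(v))$, test $v$. If $v$ is frozen, end the stage. If $v$ is raised, go to Step 2.
\item In the remaining case, end the stage.
\end{enumerate}
\noindent\textbf{Step 2.}
\begin{enumerate}[label=(\alph*)]
\item If there is no short set at $v$, increase $s(v)$ by one and go to Step 1.
\item Otherwise, let $A$ be the short set at $v$ given by Lemma \ref{key} for $\rho=s+\e_v$ (see Claim 1). If $\partial A\subseteq\Phi$, add $v$ to $Q$ and to $Q^*$, and end the stage. If not, test a vertex of $\partial A\setminus\Phi$ and repeat Step 2.
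\end{enumerate}

\medskip
Stage $v$ tests only vertices of $D(v)$, changes $s$ only at $v$, and adds no vertex other than $v$ to $Q$ or $Q^*$. In particular, when it begins, $v$ is not frozen and $W(v)=s(v)=0$. We prove by induction that $(W,s+\one_Q)$ is free at the end of each stage, and that the following statements hold for every vertex $u$ from the end of stage $u$ onwards.
\begin{enumerate}[label=(I\arabic*)]
\item The vertex $u$ is settled.
\item If $u\in Q$, then $W(u)>s(u)$ and there is a short set $A$ at $u$ with $\partial A\subseteq\Phi$.
\item We have $|Q\cap D(u)|\le\nu_t(D(u))$, and the inequality is strict if $u\in Q^*\setminus Q$.
\item If $u$ is adjacent to some $a\in Q$ with $a<u$, then $u$ is blocked or marked.
\end{enumerate}
It suffices to check these at the end of stage $u$. Indeed, later stages only increase $W$ at vertices that are not frozen, enlarge $\Phi$, and delete elements from $Q\cap[u]$. They do not change $s$ or $Q^*$ on $[u]$. Also, deleting $u$ from $Q$ makes the inequality in (I3) strict.

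Now consider stage $v$, and assume the statements for the earlier stages. Summing (I3) over components gives
\begin{equation}\label{closedsum}
|Q\cap S|\le\nu_t(S)\qquad\text{for every closed }S\subseteq[v-1].
\end{equation}
Moreover, \eqref{rec} and (I1) show that $s(u)\le W(u)$ and $s(\wh A)\le W(\partial A)$ for every $u<v$ and every small set $A$ at $u$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $a\le v$. If $W(a)>s(a)$ and there is a short set at $a$, then conditions (i)--(iii) of Lemma \ref{key} hold at the vertex $a$ for $\rho=s+\e_a$.
\end{itemize}

\medskip
\noindent\textbf{Claim 1:} Throughout stage $v$, we have $\tau_W(D(v))\ge s(D(v))$. On each entry to Step 1, $W(v)=s(v)$ and $(W,s+\one_Q)$ is free. On each entry to Step 2, $W(v)=s(v)+1$, $|Q\cap D(v)|<\nu_t(D(v))$, and $(W,s+\one_Q+\e_v)$ is free.

\smallskip
\noindent\textbf{Proof of Claim 1:} At the start of the stage, $\tau_W(D(v))\ge\tau_W(D(v)\setminus\{v\})=s(D(v))$, so the assertions hold. We follow the transitions.

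Suppose that $v$ is raised in Step 1(a). Before the test, take a generic free realization of $(W,s+\one_Q)$. By (I2) and $(*)$, Lemma \ref{key} applies at $a$. It gives $\psi$ with $|X_\psi|<t$, $X_\psi\subseteq D(a)$ and $\psi(E_a)\ne0$. As $v\in U(a)\setminus X_\psi$, Lemma \ref{moves}(3) shows that $(W+\e_v,\,s+\one_{Q\setminus\{a\}}+\e_v)$ is free. Since $a\in D(v)$, deleting $a$ from $Q$ gives $|Q\cap D(v)|<\nu_t(D(v))$ by \eqref{closedsum}. If $v$ is raised in Step 1(b), we use Lemma \ref{moves}(1) instead.

In Step 2(a), every term in the minimum in \eqref{rec} is at least $1$. Hence $\tau_W(D(v))\ge s(D(v))$ remains true after $s(v)$ is increased, and the assertions for Step 1 hold.

In Step 2(b), take a generic free realization of $(W,s+\one_Q+\e_v)$. By $(*)$, Lemma \ref{key} applies at $v$. It gives $\psi$ with $|X_\psi|<t$ and a short set $A$ at $v$ with $\partial A\subseteq Y_\psi$. By Lemma \ref{moves}(2), the pair stays free if a vertex of $\partial A$ is raised. Freezing a vertex does not affect any of the assertions. This proves Claim 1.

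\medskip
\noindent\textbf{Claim 2:} If the stage ends in Step 1(c), then there is a short set $A$ at $v$ with $\partial A\subseteq\Phi$.

\smallskip
\noindent\textbf{Proof of Claim 2:} In this case no vertex of $Q$ is adjacent to $v$, and
\begin{equation}\label{full}
|Q\cap D(v)|\ge\nu_t(D(v)).
\end{equation}
The vertex $v$ is neither frozen nor marked. Let $A$ be the component containing $v$ of the set of non-blocked vertices of $D(v)$. All vertices of $\partial A$ are blocked, so $\partial A\subseteq\Phi$ and $W(\partial A)=s(\partial A)\le s(\wh A)$. It remains to show that $|A|<t$. If not, choose a connected $t$-set $T\subseteq A$ containing $v$. The set $S_0=D(v)\setminus\wh T$ is closed by Lemma \ref{order}(2).

\smallskip
\noindent\textbf{Case I:} $\wh T$ contains no marked vertex. Then $Q\cap D(v)\subseteq S_0$. There is no edge between $T$ and $S_0$, so \eqref{closedsum} gives
\[
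|Q\cap D(v)|\le\nu_t(S_0)\le\nu_t(D(v))-1 .
\]
This contradicts \eqref{full}.

\smallskip
\noindent\textbf{Case II:} $\wh T$ contains a marked vertex. Let $a$ be the largest one. By Lemma \ref{order}(1), $a$ has a larger neighbor $u\in T$. If $a\in Q$, then $u\ne v$, so $u$ is blocked or marked by (I4). The first is impossible because $u\in A$, and the second because $u>a$. Therefore $a\in Q^*\setminus Q$.

The set $S=S_0\cup(D(v)\cap[a])$ is closed, contains $Q\cap D(v)$, and does not contain $v$. Let $D(w)$ be the component of $S$ containing $a$. If $w>a$, then $w\in S_0$, and so $a\in D(w)\subseteq S_0$, which is false. Thus $D(a)$ is a component of $S$. We sum (I3) over the components of $S$, using the strict inequality at $a$, and obtain
\[
|Q\cap D(v)|<\nu_t(S)\le\nu_t(D(v)).
\]
This again contradicts \eqref{full}, and Claim 2 follows.

\medskip
We can now complete the induction. By Claim 1, the pair $(W,s+\one_Q)$ is free when the stage ends. There are three ways in which it can end.
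\begin{itemize}
\item The vertex $v$ is frozen in Step 1. Then $v$ is blocked, which gives (I4), and (I1) follows from Lemma \ref{recursion}(a).
\item The stage ends in Step 1(c). Then (I4) is vacuous, and (I1) follows from Claim 2 and Lemma \ref{recursion}(b).
\item The stage ends in Step 2(b). Then (I1) follows from Lemma \ref{recursion}(b), and (I2) and (I4) hold by construction. Statement (I3) holds because $|Q\cap D(v)|<\nu_t(D(v))$ before $v$ was added to $Q$.
\end{itemize}
In the first two cases $v\notin Q^*$, so (I2) is vacuous and (I3) follows from \eqref{closedsum}.

\medskip
We now prove (1). During stage $v$, summing over the components of $[v]$ gives $\tau_W(V)\ge\tau_W([v])\ge|s|$. As long as $\tau_W(V)<q$, freeness thus gives $|W|\le t(|s|+|Q|+1)\le t(q+n)$. Every test increases $|W|+|\Phi|$, so the number of tests is bounded. Only finitely many steps can occur without a test.

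Finally, we prove (2). When the procedure stops, (I1) and (I3) apply to all components of $V$. Hence $\tau_W(V)=|s|$, this value is attained by a cover contained in $\Phi$, and $|Q|\le\nu_t(G)$.

Take a generic free realization of $(W,s+\one_Q)$. For each $a\in Q$, statements (I2) and $(*)$ and Lemma \ref{key} give a functional $\psi_a$ with $|X_{\psi_a}|<t$, $\psi_a(E_a)\ne0$, and $\psi_a(E_u)=0$ for all $u>a$. These functionals are linearly independent by triangularity. Choose $\varphi_a\ne0$ on $\CC^t$ vanishing on $p_y$ for all $y\in X_{\psi_a}$. The $|Q|$ functionals $\varphi_a\otimes\psi_a$ are then linearly independent, and they vanish on all the tensors $p_u\otimes b_{u,i}$. Therefore
\[
|W|\le t(|s|+|Q|)-|Q|\le t\,\tau_W(V)+(t-1)\nu_t(G).\qedhere
\]
\end{proof}

We are now ready to prove the main result.

\begin{theorem}\label{main}
Let $G$ be a chordal graph and let $t\ge2$ with $J_t(G)\ne0$. Then, over every field and for every $q\ge1$,
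\[
\reg\big(R/J_t(G)^{(q)}\big)=t(q-1)+(t-1)\nu_t(G).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lower}, only the upper bound remains. Put $I=J_t(G)^{(q)}$, and attach to each position the ideal
\[
I_{W,\Phi}=(I:\x^W)+\langle x_v:v\in\Phi\rangle .
\]
For $z\notin\Phi$ we have $(I_{W,\Phi}:x_z)=I_{W+\e_z,\Phi}$ and $\langle I_{W,\Phi},x_z\rangle=I_{W,\Phi\cup\{z\}}$. By \eqref{ses}, the value of $|W|+\reg(R/I_{W,\Phi})$ at a position is at most the larger of its values at the two outcomes of a test.

Run the procedure of Proposition \ref{strategy} for all possible outcomes, and interrupt it as soon as $\tau_W(V)\ge q$. This gives a finite binary tree with root $(0,\emptyset)$. Hence $\reg(R/I)$ is at most the maximum of $|W|+\reg(R/I_{W,\Phi})$ over the leaves.

At a leaf with $\tau_W(V)\ge q$, we have $I_{W,\Phi}=R$ by \eqref{member}, so this leaf contributes nothing. At any other leaf the procedure has stopped, and there is a cover $C\subseteq\Phi$ with $W(C)=\tau_W(V)\le q-1$. By \eqref{member}, every monomial of $(I:\x^W)$ is divisible by $x_v$ for some $v\in C$. Thus $I_{W,\Phi}$ is generated by variables, and $\reg(R/I_{W,\Phi})=0$. Since $|W|\le t(q-1)+(t-1)\nu_t(G)$ by Proposition \ref{strategy}(2), the theorem follows.
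\end{proof}

For $t=3$, the theorem states that $\reg(R/I_3(G)^{(q)})=3(q-1)+2\nu_3(G)$. It also determines the largest degree of a generator of each symbolic power.

\begin{corollary}\label{degrees}
Let $G$ be a chordal graph with $J_t(G)\ne0$.
\begin{enumerate}
\item The largest degree of a minimal generator of $J_t(G)^{(q)}$ is $tq$.
\item Let $\tau$ be the least number of vertices whose deletion leaves only components of order less than $t$. If every vertex belongs to such a set of size $\tau$, then $|V|\le t\tau$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\x^W$ be a minimal generator of $J_t(G)^{(q)}$. By Lemma \ref{gens} and Theorem \ref{main},
\[
m|W|\le\reg\big(J_t(G)^{(mq)}\big)=tmq+(t-1)(\nu_t(G)-1)\qquad\text{for all }m\ge1 .
\]
Hence $|W|\le tq$. If $T$ is a connected $t$-set and $v\in T$, then $(V\setminus T)\cup\{v\}$ is a cover of $V$. So $\x_T^q$ is a minimal generator by Lemma \ref{gens}, and this proves (1). Part (2) is the case $W=\one_V$.
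\end{proof}

For $t=2$, the inequality in (2) holds for all graphs, by results going back to Erd\H os and Gallai \cite{EG} and Hajnal \cite{Haj}. The graph in Theorem \ref{unicyclic} shows that this is not so for $t\ge3$.

\section{Ordinary powers, non-chordal graphs and some concluding remarks}\label{s5}

In this section we examine the limits of Theorem \ref{main}. For $t=2$ it also holds for ordinary powers, by \cite{CH}. For $t\ge3$, even the following special case was open.

\begin{question}[{\cite[Section 1]{GS}}]
If $J_t(G)$ has a linear resolution, must $J_t(G)^q$ have a linear resolution for all $q\ge1$?
\end{question}

The answer is negative, and the failure can be arbitrarily large.

\begin{theorem}\label{ordinary}
For all $t\ge3$ and $m\ge1$ there is a chordal graph $G$ such that $J_t(G)$ has a linear resolution and
\[
\reg\big(R/J_t(G)^q\big)-\reg\big(R/J_t(G)^{(q)}\big)\ge m(t-2)-1\qquad\text{for all }q\ge3m.
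\]
\end{theorem}
\begin{proof}
Indices are taken modulo $m$, and we identify vertices with variables. Start with a clique $K$ on the $3m+1$ vertices $k$ and $f_i,g_i,h_i$. Add vertices $c_i,y_i,d_i$ and the edges of the cycle $\Gamma$ of length $6m$ given by
\[
\cdots - f_i - c_i - g_i - y_i - h_i - d_i - f_{i+1} - \cdots .
\]
For each $i$, add two new paths $Z_i$ and $Z_i'$, each with $t-2$ vertices. Join one end of $Z_i$ to both $c_i$ and $g_i$, and one end of $Z_i'$ to both $d_i$ and $h_i$. Finally, add a new path $Z$ with $t-1$ vertices and join one of its ends to $k$.

The resulting graph $G$ is chordal: eliminate the paths starting from their other ends, then the vertices $c_i,y_i,d_i$, and then $K$. Every component of $V\setminus K$ has fewer than $t$ vertices. Hence every connected $t$-set meets the clique $K$, and $\nu_t(G)=1$. By Theorem \ref{main}, $\reg(R/J_t(G)^{(q)})=tq-1$ for all $q$. In particular, $J_t(G)$ has a linear resolution.

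Let $q\ge3m$ and put
\[
\mu=(k\,\x_Z)^{q-3m}\prod_if_ig_ih_ic_iy_id_i\,\x_{Z_i}\x_{Z_i'},\qquad u=\mu\prod_i\x_{Z_i},\qquad u'=\mu\prod_i\x_{Z_i'} .
\]
The monomials $u$ and $u'$ have degree $tq$, and $\lambda=\mathrm{lcm}(u,u')$ has degree $tq+m(t-2)$.

\medskip
\noindent\textbf{Claim:} The minimal generators of $J_t(G)^q$ that divide $\lambda$ are exactly $u$ and $u'$.

\smallskip
\noindent\textbf{Proof of the claim:} Consider $q$ connected $t$-sets whose product divides $\lambda$. Each of them meets $K$, and $\lambda$ has degree $q$ in the variables of $K$. So each set contains exactly one vertex of $K$. The $q-3m$ sets that contain $k$ are equal to $\{k\}\cup Z$.

Each of the other $3m$ sets contains one of the vertices $c_i,y_i,d_i$, since otherwise it would have at most $t-1$ elements. As $\lambda$ has degree $3m$ in these variables, each set contains exactly one of them. The possible sets are therefore
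\begin{gather*}
\{f_i,c_i\}\cup Z_i,\qquad \{g_i,y_i\}\cup Z_i,\qquad \{h_i,d_i\}\cup Z_i',\\
\{g_i,c_i\}\cup Z_i,\qquad \{h_i,y_i\}\cup Z_i',\qquad \{f_{i+1},d_i\}\cup Z_i'.
\end{gather*}
The displayed pairs of the chosen sets must form a perfect matching of $\Gamma$. There are two perfect matchings, given by the two rows. The first row yields $u$ and the second yields $u'$. This proves the claim.

\medskip
By Lemma \ref{restrict}, the ideals $J_t(G)^q$ and $\langle u,u'\rangle$ have the same Betti numbers in the multidegree of $\lambda$. Thus $J_t(G)^q$ has a minimal first syzygy of degree $tq+m(t-2)$, and $\reg(R/J_t(G)^q)\ge tq+m(t-2)-2$.
\end{proof}

We next turn to graphs that are not chordal. In the presence of a single cycle, even the coefficient of $q$ in Theorem \ref{main} can be wrong.

\begin{theorem}\label{unicyclic}
For every $t\ge3$ there is a unicyclic graph $G$ such that $\reg(R/J_t(G)^{(q)})-tq$ is not bounded above as a function of $q$.
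\end{theorem}
\begin{proof}
Take a cycle with vertices $c_i$, where $i\in\mathbb Z/15$. At each $c_i$ with $3\nmid i$, attach a pendant path with $t-2$ new vertices. The resulting graph has $10t-5$ vertices. Let $L_i$ consist of $c_i$ and the path attached to it, if there is one.

Each set $L_i\cup L_{i+1}$ is connected and has at least $t$ vertices. So if $C$ is a cover of $V$, the indices $i$ with $C\cap L_i\ne\emptyset$ meet every edge of the $15$-cycle. Hence $|C|\ge8$.

Every vertex $v$ lies in some $L_i\cup L_{i+1}$ for which $i$ or $i+1$ is divisible by $3$, and this set has exactly $t$ vertices. Then $\{v,c_{i+2},c_{i+4},\dots,c_{i+14}\}$ is a cover of $V$ of size $8$. By Lemma \ref{gens}, $\x_V^m$ is a minimal generator of $J_t(G)^{(8m)}$ for every $m\ge1$. For $q=8m$ we obtain
\[
\reg\big(R/J_t(G)^{(q)}\big)-tq\ge(10t-5)m-1-8tm=(2t-5)m-1 .\qedhere
\]
\end{proof}

\subsection{Concluding remarks}
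For $t\ge3$, the results above show that the regularity theory of edge ideals of chordal graphs extends to the symbolic powers of connected ideals, but not to their ordinary powers. They leave the following questions open.

The graphs in Theorem \ref{ordinary} contain large cliques and are not co-chordal.

\begin{question}
Is $\reg(R/I_3(T)^q)=3(q-1)+2\nu_3(T)$ for every tree $T$ with at least three vertices? Do all powers of $I_3(G)$ have linear resolutions when $G$ is co-chordal?
\end{question}

The graph in Theorem \ref{unicyclic} relies on a long odd induced cycle.

\begin{question}
Does Corollary \ref{degrees}(1) hold for bipartite graphs? What is the supremum of $\limsup_{q}\reg(R/J_t(G)^{(q)})/q$ over all graphs $G$?
\end{question}

Finally, the projective dimension of $R/J_t(G)$ equals the big height of $J_t(G)$ when $G$ is chordal \cite{DRS1,DRS2}. Our argument gives no analogue of this for $q\ge2$.

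\begin{question}
Determine the projective dimension of $R/J_t(G)^{(q)}$ for chordal graphs $G$ and $t\ge3$.
\end{question}

\end{document}
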